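\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title{Exponential asymptotics for general functionals of local time increments, and the collapse of the attractive polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponential asymptotics of general functionals of the spatial increments of the local time of a random walk, in every dimension. The limit is a variational problem in which the Donsker--Varadhan entropy is coupled to the surface tension of a gradient interface model. No convexity is assumed. The result is a large deviation counterpart of the limit theorems of Chen, Li, Marcus and Rosen and of Campese, Lengert and Podolskij, and it applies to the polymer Hamiltonian from which those works originate. For the weakly self-avoiding walk with repulsion $\beta$ and contact attraction $\gamma$ we obtain the free energy and the density to leading order at weak coupling. At this order the polymer collapses exactly when $\beta<\gamma+\gamma^2/d^2$. Chains of length of order $\gamma^{-(d+2)/2}$ undergo a sharp coil--globule transition when $d\ge2$, and for $d=2$ we compute the critical length.
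\end{abstract}

\section{Introduction}

Functionals of the spatial increments of local times entered probability through a polymer model. Chen, Li, Marcus and Rosen \cite{CLMR} studied $\int(L^{x+h}-L^x)^2dx$, with $L$ the Brownian local time, as a continuous version of the energy of the critical attractive polymer of \cite{HKK}. Their central limit theorem has since been extended to L\'evy processes \cite{MR12}, to all integer powers \cite{C17} and to general functions \cite{CLP}. A polymer, however, is governed by the exponential moments of its energy, which such theorems do not determine. We compute them on the lattice, where the question makes sense in every dimension.

Let $X$ be the continuous-time simple random walk on $\Z^d$, $d\ge1$, which starts at $0$ and jumps along each edge at rate one. Put $\ell_t(x)=\int_0^t1_{\{X_s=x\}}ds$ and $\nabla g(x)=(g(x+\mathbf e_i)-g(x))_{i\le d}$. For $R>0$ and $\kappa\ge0$ we consider
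\begin{equation}
V(f)^R_t:=\sum_{x\in\Z^d}\Big[\kappa\Big(\frac{\ell_t(x)}{R^2}\Big)^2+f\Big(\frac{\nabla\ell_t(x)}{R}\Big)\Big],\qquad Z^R_t:=\E\big[e^{-V(f)^R_t}\big].
\end{equation}
For $f(\xi)=|\xi|^2$ this is the energy of the weakly self-avoiding walk with contact attraction,
\begin{equation}\label{poly}
\beta\sum_x\ell_t(x)^2-\frac{\gamma}{2d}\sum_x\sum_{y\sim x}\ell_t(x)\ell_t(y),\qquad R^2=\frac{2d}{\gamma},\quad\kappa=\frac{4d^2(\beta-\gamma)}{\gamma^2}.
\end{equation}
The next theorem collects the closest earlier results. We do not use them in the proofs.

\begin{theo}
\begin{itemize}
\item[(i)] Campese, Lengert and Podolskij \cite{CLP}: Let $f\in C^1(\R)$ with $f(0)=0$ and $f,f'$ of polynomial growth. Then $\int f(h^{-1/2}(L^{x+h}-L^x))dx$ converges in probability as $h\to0$, with mixed normal fluctuations of order $h^{1/2}$.
\item[(ii)] Donsker and Varadhan \cite{DV}: If $N_n$ is the number of sites visited by an $n$-step simple random walk and $\nu>0$, then $n^{-d/(d+2)}\log\E[e^{-\nu N_n}]$ has a finite negative limit.
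\item[(iii)] Van der Hofstad and Klenke \cite{HK}, and with K\"onig \cite{HKK}, for the discrete-time version of \eqref{poly}: The polymer stays in a bounded box if $\gamma>\beta$, and does not fit in a box of side $o(n^{1/d})$ if $\gamma<\beta$. For $d=1$ and $\gamma=\beta$ its size is of order $n^{1/2}(\log n)^{-1/4}$.
\item[(iv)] Bauerschmidt, Slade and Wallace \cite{BSW}: For $d=4$, small $\beta$, and $\gamma$ small depending on $\beta$, the susceptibility and the critical two-point function behave as for $\gamma=0$.
\end{itemize}
\end{theo}

\noindent For $d\ge2$ the polymer is predicted to collapse along a curve inside the region $0<\gamma<\beta$; see \cite{HK,BSW}. None of these results locates that curve. The Donsker--Varadhan theory does not apply directly, because $\sum_x f(\nabla\ell_t(x)/R)$ is not a function of the macroscopic profile of $\ell_t$, even approximately.

We make the following assumption.

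\medskip\noindent\textbf{(A)} \emph{The function $f:\R^d\to[0,\infty)$ is continuous, $f(\xi)\ge c\min(|\xi|^2,1)$, and $f(\xi)/|\xi|^2\to a\in(0,\infty)$ as $\xi\to0$. Either $f(\xi)/|\xi|^2\to0$ as $|\xi|\to\infty$, or $f(\xi)=a|\xi|^2$.}
\medskip

\noindent Let $\Lambda_K=\{0,\dots,K-1\}^d$ and $\Lambda_K^\circ=\{1,\dots,K-1\}^d$. Let $\varphi$ be the Gaussian free field that vanishes off $\Lambda_K^\circ$ and has density proportional to $\exp(-\sum_x|\nabla\varphi(x)|^2)$. For $v\in\R$ and $w\in\R^d$ define
\begin{equation}\label{sigma}
\si(v,w):=-\lim_{K\to\infty}K^{-d}\log\E\exp\Big(-\sum_{x\in\Lambda_K}f\big(2v(w+\nabla\varphi(x))\big)\Big).
\end{equation}
The limit exists by Proposition \ref{props}. A \emph{profile} is a nonnegative function $\psi\in C_c^\infty(\R^d)$. We set
\[
\cJ(\psi):=\int\big[|\nabla\psi|^2+\kappa\psi^4+\si(\psi,\nabla\psi)\big],\qquad\chi(m):=\inf_{\|\psi\|_2^2=m}\frac{\cJ(\psi)}{m},\qquad\chi(\infty):=\inf_{m>0}\chi(m).
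\]
Our main result is the following.

\begin{theo}\label{main}
Assume (A). Let $R\to\infty$ and $t/R^{d+2}\to m\in(0,\infty]$, where $\kappa>0$ if $m=\infty$. Then
\[
\frac{R^2}{t}\log Z^R_t\longrightarrow-\chi(m).
\]
\end{theo}

\noindent When $m=\infty$, the time $t$ may grow arbitrarily fast. The theorem therefore covers the thermodynamic limit $t\to\infty$ followed by $R\to\infty$. For the polymer everything is explicit. Let $d\Q=e^{-V(f)^R_t}d\PP/Z^R_t$, and let
\[
\varrho:=\frac1{R^2t}\sum_x\ell_t(x)^2
\]
be the rescaled density seen by a typical monomer.

\begin{theo}\label{polymer}
Let $f(\xi)=|\xi|^2$ and $\kappa>0$. Then
\begin{equation}\label{Jq}
\cJ(\psi)=\int\Big[(1+4\psi^2)|\nabla\psi|^2+\kappa\psi^4+\frac12\log(1+4\psi^2)\Big],
\end{equation}
and the following holds as $R\to\infty$ and $t/R^{d+2}\to m$.
\begin{itemize}
\item[(i)] If $m=\infty$, then
\[
\chi(\infty)=\min_{u\ge0}\Big\{\kappa u+\frac{\log(1+4u)}{2u}\Big\},
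\]
and $\varrho$ converges in $\Q$-probability to the unique minimizer. The minimizer is positive if and only if $\kappa<4$, that is, if and only if $\beta<\gamma+\gamma^2/d^2$.
\item[(ii)] Let $\kappa<4$. There is $m_c<\infty$ with the following properties. For $m<m_c$ we have $\chi(m)=2$ and $\varrho\to0$ in $\Q$-probability. For $m>m_c$ we have $\chi(m)<2$ and $\Q(\varrho>c)\to1$ for some $c>0$. Moreover $m_c=0$ if $d=1$, $m_c>0$ if $d\ge3$, and
\[
m_c=\frac{\|Q_*\|_2^2}{2(4-\kappa)}\qquad\text{if }d=2,
\]
where $Q_*$ is the positive radial $H^1$ solution of $\Delta Q_*-Q_*+Q_*^3=0$ in $\R^2$.
\end{itemize}
\end{theo}

\noindent The energy \eqref{poly} is a sum of squares here, and yet the polymer collapses. The cause is the concave logarithm in \eqref{Jq}, which is the free energy of the microscopic fluctuations of $\ell_t$. A functional of this type underlies the physical theory of the coil--globule transition \cite{LGK}. The constant $\|Q_*\|_2^2$ also appears for planar Brownian motion with a direct self-attraction \cite{BC}. Part (i) locates the collapse to leading order as $\gamma\to0$. We do not prove that the free energy is singular at a fixed $\gamma$, and we do not treat the Brownian statistic of \cite{CLP}.

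The proof shows that, up to a factor $e^{o(1)}$ per site, $\sqrt{\ell_t}$ has the law of a free field wherever it is of order $R$. For the lower bound we derive this from an exact formula for the density of local times, of the kind found in \cite{BHK,HKST}. For the upper bound we use the isomorphism theorem \cite{BFS,D}, following the idea of Marcus and Rosen \cite{MR06} of transferring estimates from Gaussian fields. The analysis of the free field is in the spirit of the large deviation theory of gradient models \cite{DGI,KL}. The isomorphism gives nothing useful on the sites with $\ell_t\ll R^2$, which may carry all of the mass. We handle them with a martingale that replaces the semimartingale representation used in \cite{C17,CLP}.

Section 2 treats the function $\si$ and the variational problem, and deduces Theorem \ref{polymer} from Theorem \ref{main}. Section 3 contains the proof of Theorem \ref{main}.

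\subsection*{Notation}
The constants $c,C>0$ may change at each occurrence. They depend only on $d,f,\kappa,m$, unless a further dependence is indicated. For lattice functions, $\|\cdot\|$ is the $\ell^2$ norm. We omit integer parts in lengths such as $MR$. We put
\[
u_x=\ell_t(x)/R^2,\qquad\xi_x=\nabla\ell_t(x)/R,\qquad T=t/R^2=\sum_xu_x,\qquad m_R=t/R^{d+2}.
\]
The number of spanning trees of a box $\Lambda$ is $\cT(\Lambda)$, and $\Delta_\Lambda$ is its Dirichlet Laplacian. The explicit eigenvalues of a cube and the matrix-tree theorem give a constant $h_d$ such that
\begin{equation}\label{det}
K^{-d}\log\det(-\Delta_{\Lambda_K}+\mu)\to h_d,\qquad K^{-d}\log\cT(\Lambda_K)\to h_d
\end{equation}
as $K\to\infty$ and $0\le\mu\to0$. We set $c_d=\frac12(\log\pi-h_d)$.

\section{Definitions and preliminary results}

Let $\mathcal G$ be the class of continuous $G:\R^d\to[0,\infty)$ for which $G(z)/|z|^2$ has a finite limit as $|z|\to\infty$. We equip it with the distance $\sup_z|G(z)-G'(z)|/(1+|z|^2)$. Put
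\[
\si_K(G):=-K^{-d}\log\E\exp\Big(-\sum_{x\in\Lambda_K}G(\nabla\varphi(x))\Big),
\]
and let $\E_G$ be the expectation under the law tilted by this exponential. The variable $2\|\nabla\varphi\|^2$ is chi-squared with $(K-1)^d$ degrees of freedom, and the tilted law has relative entropy at most $K^d\si_K(G)$. Jensen's inequality and the entropy inequality give
\begin{equation}\label{jensen}
\begin{gathered}
\si_K(G')-\si_K(G)\le K^{-d}\,\E_G\sum_{x\in\Lambda_K}(G'-G)(\nabla\varphi(x)),\\
\E_G\|\nabla\varphi\|^2\le2K^d(\si_K(G)+1).
\end{gathered}
\end{equation}
In particular, the $\si_K$ are bounded and Lipschitz on bounded subsets of $\mathcal G$, uniformly in $K$.

\begin{lem}\label{pin}
Let $\Lambda$ be a disjoint union of translates $B$ of $\Lambda_K$, and let the functions $G_B$ lie in a compact subset of $\mathcal G$. Let $\mathcal S$ be the set of functions $\varphi$, vanishing off $\Lambda$, with the following properties: $\varphi\in[0,1]$ outside the interiors $B^\circ$, and $\varphi_B:=\varphi1_{B^\circ}$ satisfies $\|\nabla\varphi_B\|^2\le AK^d$ for each $B$. For a suitable $A$ and some $\ep_K\to0$, both depending only on the compact set,
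\[
\int_{\mathcal S}\exp\Big(-\sum_B\sum_{x\in B}\big[|\nabla\varphi(x)|^2+G_B(\nabla\varphi(x))\big]\Big)d\varphi\ge\prod_Be^{K^d[c_d-\si_K(G_B)-\ep_K]}.
\]
\end{lem}

\begin{proof}
In $B$, the gradients of $\varphi$ and $\varphi_B$ differ at $O(K^{d-1})$ sites, by bounded amounts. A bounded change of $z$ changes $|z|^2+G_B(z)$ by at most $\ep|z|^2+C_\ep$. Replacing $\varphi$ by $\varphi_B$ therefore costs $o(K^d)$ per cube, and the integral then factorizes. By \eqref{jensen}, the constraint on $\varphi_B$ has tilted probability at least $1/2$ if $A$ is large. Now use \eqref{det}.
\end{proof}

Define $f_n(\xi):=\inf_{\xi'}\{f(\xi')\wedge n+n|\xi-\xi'|\}$. These functions are bounded and Lipschitz, and they increase to $f$. Let $\si^{(n)}$ be defined by \eqref{sigma} with $f_n$ in place of $f$.

\begin{prop}\label{props}
The limit $\si(G)=\lim_K\si_K(G)$ exists for $G\in\mathcal G$. The functions $\si(v,w)$ and $\si^{(n)}(v,w)$ are continuous, and:
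\begin{itemize}
\item[(a)] $0\le\si(v,w)=\si(-v,-w)\le Cv^2(1+|w|^2)$.
\item[(b)] For each $\delta>0$, $\si(v,w)\le(2a+\delta)v^2+\delta|w|^2$ when $|v|$ is small enough.
\item[(c)] As $\lambda\to1$, $|\si(\lambda v,\lambda w)-\si(v,w)|\le o(1)(v^2+|w|^2)$, uniformly for bounded $v$.
\item[(d)] If $f(\xi)=a|\xi|^2$, then $\si(v,w)=4av^2|w|^2+\frac12\log(1+4av^2)$.
\item[(e)] $\si^{(n)}\uparrow\si$ pointwise.
\end{itemize}
\end{prop}

\begin{proof}
Fill $\Lambda_L^\circ$ with translates of $\Lambda_K$, and restrict the remaining $O(KL^{d-1})$ values of $\varphi$ to $[0,1]$. Lemma \ref{pin} gives $\limsup_L\si_L(G)\le\si_K(G)+\ep_K$, so the limit exists.

The ratio $f(\xi)/|\xi|^2$ is continuous and has limits at $0$ and $\infty$. Hence, for every $\delta>0$,
\begin{equation}\label{mod}
|f(\xi)-f(\xi')|\le\delta|\xi|^2+C_\delta|\xi-\xi'|^2,\qquad f(\xi)\le(a+\delta)|\xi|^2+C_\delta|\xi|^4.
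\end{equation}
So $(v,w)\mapsto f(2v(w+\cdot))$ is continuous into $\mathcal G$, and the same is true for $f_n$. This gives continuity. The symmetry $\varphi\mapsto-\varphi$ and \eqref{jensen} with $G=0$ give (a). Since $K^{-d}\E\|\nabla\varphi\|^2\le1/2$ and $\E|\nabla\varphi(x)|^4\le C$, they also give, with \eqref{mod},
\[
\si(v,w)\le(2a+C\delta)v^2+C_\delta v^2(v^2+|w|^2),
\]
which implies (b). In (c), the two functions of $z$ differ by at most $o(1)v^2(|w|^2+|z|^2)$ by \eqref{mod}, and we apply \eqref{jensen} and (a). Part (d) is a Gaussian integral, because $\sum_x\nabla\varphi(x)=0$.

If $f$ is subquadratic, then $f_n(2v(w+\cdot))\to f(2v(w+\cdot))$ in $\mathcal G$, and (e) follows. Let $f$ be quadratic, so that $f_n=f\wedge n$ for large $n$. Put $b=4av^2$, $G(z)=b|w+z|^2$ and $z_x=\nabla\varphi(x)$. From $e^{-G\wedge n}\le e^{-G}+e^{-n}$ we get
\[
\E e^{-\sum_x G(z_x)\wedge n}\le\sum_{S\subset\Lambda_K}e^{-n|S|}\,\E e^{-\sum_{x\notin S}G(z_x)}.
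\]
Since $\sum_xz_x=0$,
\[
\sum_{x\notin S}G(z_x)\ge b|w|^2(K^d-|S|)+b\sum_{x\notin S}|z_x|^2-\sum_{x\in S}\big(\tfrac12|z_x|^2+2b^2|w|^2\big).
\]
After adding $\|z\|^2$, the quadratic part is at least $\frac12\|z\|^2$, and it differs from $(1+b)\|z\|^2$ by a nonpositive form of rank at most $d|S|$. The last expectation is therefore at most $C_{v,w}^{|S|}e^{-K^d\si_K(G)}$. Summing over $S$ gives $\si^{(n)}\ge\si-C_{v,w}e^{-n}$.
\end{proof}

It is convenient to subtract the cost of a completely spread out walk. Put
\[
\cE(\psi):=\cJ(\psi)-2a\|\psi\|_2^2,\qquad\Gamma(m):=\inf\{\cE(\psi):\|\psi\|_2^2\le m\}.
\]
Then $\Gamma$ is nonincreasing and $-2am\le\Gamma(m)\le0$. Placing profiles far apart shows that $\Gamma$ is subadditive. It is left-continuous, because $\cE(\lambda\psi)\to\cE(\psi)$ as $\lambda\uparrow1$, and hence upper semicontinuous. By (b), the spread out profiles $\psi_\ep=\ep^{d/2}\psi(\ep\,\cdot)$ satisfy $\limsup_{\ep\to0}\cE(\psi_\ep)\le0$. Missing mass can thus be added at no cost, and
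\begin{equation}\label{Gamma}
\Gamma(m)=m(\chi(m)-2a),\qquad\chi(\infty)\le\chi(m)\le2a.
\end{equation}

\begin{proof}[Proof of Theorem \ref{polymer}, given Theorem \ref{main}]
Formula \eqref{Jq} is (d). We indicate the dependence on $\kappa$ by a subscript. Since
\[
\E_\Q\big[e^{-(\kappa'-\kappa)\varrho T}\big]=Z_{\kappa'}/Z_\kappa,
\]
Chebyshev's inequality shows that $\varrho\to\partial_\kappa\chi_\kappa(m)$ in $\Q$-probability whenever this derivative exists.

(i) Dropping the gradient term bounds $\chi(\infty)$ from below by the stated infimum. Profiles equal to $\sqrt u$ on a large ball give the reverse bound. The function $\log(1+4u)/(2u)=2\int_0^1(1+4us)^{-1}ds$ is strictly convex, with value $2$ and slope $-4$ at zero. So the minimizer is unique, it equals $\partial_\kappa\chi_\kappa(\infty)$, and it is positive exactly when $\kappa<4$.

(ii) Let $m_c=\inf\{m:\Gamma(m)<0\}$, which is finite by (i). We have
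\begin{equation}\label{quartic}
\begin{aligned}
\cE(\psi)&\ge D(\psi)-(4-\kappa)\int\psi^4,\qquad D(\psi):=\int(1+4\psi^2)|\nabla\psi|^2,\\
\cE(\psi_\ep)&=\ep^2\int|\nabla\psi|^2-(4-\kappa)\ep^d\int\psi^4+O(\ep^{d+2}+\ep^{2d}).
\end{aligned}
\end{equation}
For $d=1$ this gives $m_c=0$. For $d=2$ it gives the stated value, because $2/\|Q_*\|_2^2$ is the best constant in the inequality $\int\psi^4\le C\|\psi\|_2^2\|\nabla\psi\|_2^2$; see \cite{W}. For $d\ge2$ and $\|\psi\|_2^2\le m$, the Gagliardo--Nirenberg inequalities for $\psi$ and $\psi^2$ give
\begin{equation}\label{GN}
\int\psi^4\le\int\psi^{2+4/d}+\int\psi^{4+4/d}\le Cm^{2/d}D(\psi).
\end{equation}
Hence $m_c>0$.

Let $m<m_c$, and choose $\lambda>1$ with $\lambda^dm<m_c$. If $\|\psi\|_2^2\le m$, then
\[
0\le\lambda^{-d}\cE(\psi(\cdot/\lambda))=\cE(\psi)-(1-\lambda^{-2})D(\psi).
\]
By \eqref{GN}, $\Gamma_{\kappa'}(m)=0$ for all $\kappa'$ near $\kappa$, so $\varrho\to0$. Now let $m>m_c$. Since $\chi_4(m)=2>\chi_\kappa(m)$, we get $\Q(\varrho\le c)\le e^{4cT}Z_4/Z_\kappa\to0$ for small $c$.
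\end{proof}

\begin{ex}\rm
Let $H_t=\sum_x|\nabla\ell_t(x)|^2$, the lattice analogue of the statistic of \cite{CLMR}. For every $d\ge1$ and $0<b<2$,
\[
-\log\PP(H_t\le bt)\asymp t^{d/(d+2)}\qquad\text{as }t\to\infty.
\]
Indeed, take $\kappa=0$ and $R=(t/m)^{1/(d+2)}$. Then
\[
Z^R_t-e^{-bT}\le\PP(H_t\le bt)\le e^{bT}Z^R_t.
\]
On the left choose $m$ with $\chi(m)<b$, which is possible because $\chi(\infty)=0$. On the right choose $m$ with $\chi(m)>b$. This is possible by \eqref{quartic}, combined with \eqref{GN} if $d\ge2$ and with $\int\psi^4\le m^{3/2}\|\psi'\|_2$ if $d=1$.\qed
\end{ex}

\section{Proofs}

\subsection{Preliminary results}
We use the following classical facts.

\smallskip\noindent\emph{\v Sid\'ak's inequality} \cite{S}. A centered Gaussian vector $(Y_i)$ satisfies $\PP(|Y_i|\le r_i\ \forall i)\ge\prod_i\PP(|Y_i|\le r_i)$.

\smallskip\noindent\emph{Bernstein's inequality.} Let a martingale start at $0$, with jumps bounded by $b$ and predictable variation at most $v$ at time $t$. Then it is below $-x$ at time $t$ with probability at most $\exp(-x^2/(2v+2bx))$.

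\smallskip\noindent\emph{The BEST theorem} \cite[Theorem 5.6.2]{St}. Let $k=(k_{xy})$ be arc multiplicities on a finite set $\Lambda\ni0$, with in-degree and out-degree both equal to $k_x\ge1$ at each $x$. The number of closed paths from $0$ with these step counts is
\[
\cT(k)\,k_0!\prod_{x\ne0}(k_x-1)!\Big/\prod_{x,y}k_{xy}!.
\]
Here $\cT(k)$ is the sum, over the spanning trees oriented towards $0$, of the product of the $k_{xy}$ along the tree.

\smallskip\noindent\emph{The isomorphism theorem} \cite{BFS,D}. Let $\varphi$ be the centered Gaussian field on $\Z^d$ with covariance $\frac12(-\Delta+\mu)^{-1}$, $\mu>0$, independent of $X$. For bounded measurable $\Psi$ and $b\in\Z^d$,
\begin{equation}\label{iso}
\int_0^\infty e^{-\mu s}\,\E\big[\Psi(\ell_s+\varphi^2);X_s=b\big]ds=2\,\E\big[\varphi(0)\varphi(b)\Psi(\varphi^2)\big].
\end{equation}

\subsection{The lower bound}\label{lower}
Let $\Lambda\ni0$ be a box with $N$ sites. For $\Phi:\Lambda\to(0,\infty)$, extended by zero, put $w_{xy}=\Phi(x)\Phi(y)$ for neighbours $x,y\in\Lambda$. Let $k_{xy}$ be independent Poisson variables with means $w_{xy}$, and let $\mathsf B$ be the event that in-degree and out-degree agree at every site. Define
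\begin{equation}\label{density}
p(\Phi):=e^{-\|\nabla\Phi\|^2}\,\E[\cT(k);\mathsf B]\,\prod_{x\ne0}\Phi(x)^{-2}\prod_{x\in\Lambda}2\Phi(x).
\end{equation}
Consider the event that $X_t=0$ and the range of the walk is $\Lambda$. On this event, $\sqrt{\ell_t}$ has density $\frac12t^{N/2-1}p(\sqrt t\,\theta)$ with respect to the direction $\theta$ on the unit sphere of $\R^\Lambda$. To see this, note that a sequence of jumps with step counts $k$ contributes
\[
e^{-2dt}\,\frac{\ell(0)^{k_0}}{k_0!}\prod_{x\ne0}\frac{\ell(x)^{k_x-1}}{(k_x-1)!}
\]
to the density of $\ell_t$ on the simplex. Sum with the BEST theorem, use $\prod_x\ell(x)^{k_x}=\prod_{x,y}w_{xy}^{k_{xy}}$, and substitute $\ell=\Phi^2$.

\begin{lem}\label{dens}
Suppose that $\min_\Lambda\Phi\to\infty$, while the increments of $\Phi$ along the edges inside $\Lambda$ stay bounded. Then, uniformly in $\Lambda$,
\[
p(\Phi)\ge e^{-o(N)}\pi^{-N/2}\,\cT(\Lambda)^{1/2}e^{-\|\nabla\Phi\|^2}.
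\]
\end{lem}

\begin{proof}
For an edge $e=\{x,y\}$ with a fixed orientation, let $j_e=k_{xy}-k_{yx}$. Fourier inversion gives, with $\theta_0=0$,
\begin{equation}\label{fourier}
\PP(\mathsf B)=\int\exp\Big(-2\sum_ew_e(1-\cos\nabla_e\theta)\Big)\prod_{x\ne0}\frac{d\theta_x}{2\pi}.
\end{equation}
The set of real $\theta$ with $|\nabla_e\theta|<\pi$ for all $e$ injects into the torus, and $2(1-\cos s)\le s^2$. Under the Gaussian density proportional to $\exp(-\sum_ew_e(\nabla_e\theta)^2)$, the variance of $\nabla_e\theta$ is at most $1/(2w_e)$. \v Sid\'ak's inequality and the matrix-tree theorem therefore give
\[
\PP(\mathsf B)\ge e^{-o(N)}(4\pi)^{-(N-1)/2}\,\cT(w)^{-1/2}.
\]

The event $\mathsf B$ depends only on $j$, and given $j$ the edges are independent. In terms of modified Bessel functions evaluated at $2w_e$,
\[
\E[k_{xy}\,|\,j]=w_e\frac{I_{|j_e-1|}}{I_{|j_e|}}\ge w_e\frac{I_{|j_e|+1}}{I_{|j_e|}}\ge w_e\,e^{-(|j_e|+1)/w_e}.
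\]
We used that $I_n$ decreases in $n\ge0$ and that $I_n-I_{n+2}=(n+1)I_{n+1}/w_e$. The same bound holds for $k_{yx}$. A tree uses each edge at most once, so
\[
\E[\cT(k)\,|\,j]\ge\cT(w)\exp\Big(-\sum_e\frac{|j_e|+1}{w_e}\Big).
\]
To compute $\E[j_e^2;\mathsf B]$ one inserts the factor $2w_e\cos\nabla_e\theta-4w_e^2\sin^2\nabla_e\theta$ in \eqref{fourier}. Hence $\E[j_e^2\,|\,\mathsf B]\le2w_e$, and Jensen's inequality yields $\E[\cT(k)\,|\,\mathsf B]\ge e^{-o(N)}\cT(w)$.

Finally, ratios of neighbouring values of $\Phi$ tend to one, so $\cT(w)\ge e^{-o(N)}\cT(\Lambda)\prod_{x\ne0}\Phi(x)^2$. Insert these bounds in \eqref{density}.
\end{proof}

Fix $K$ and a nonzero profile $\psi$ supported in $(1,M-1)^d$, with $\|\psi\|_2^2=m$ if $m<\infty$. Put $q=1$ if $m<\infty$, and $q=\lfloor m_R/\|\psi\|_2^2\rfloor$ otherwise. Let $\Lambda$ be a row of $q$ cubes of side $MR$, with a corner at $0$, tiled by translates of $\Lambda_K$. Then $N=|\Lambda|$ is of order $T$. Extend $\psi$ periodically, and put
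\[
\Phi^0(x)=R\psi(x/R)+R^{1/4},\qquad x\in\Lambda.
\]
Let $\mathcal S$ be the set of Lemma \ref{pin} for $G_B(z)=f(2\psi(y_B)(\nabla\psi(y_B)+z))$, where $Ry_B$ is a corner of $B$. The functions in $\mathcal S$ are bounded by a constant independent of $R$.

For $\varphi\in\mathcal S$, the function $\Phi=\Phi^0+\varphi$ satisfies $\|\Phi\|^2=t(1+o(1))$. Let $\lambda=1+o(1)$ and $\ell=(\lambda\Phi)^2$. Uniformly in $x\in B$ and in $B$,
\[
u_x=\psi(y_B)^2+o(1),\qquad\xi_x=2\psi(y_B)\big(\nabla\psi(y_B)+\nabla\varphi(x)\big)+o(1),
\]
and $\xi_x=o(1)$ outside $\Lambda$. Moreover,
\[
\|\lambda\nabla\Phi\|^2=qR^d\int|\nabla\psi|^2+\sum_{x\in\Lambda}|\nabla\varphi(x)|^2+o(N).
\]
Here and below the integral is over one period. The cross term is $O(N/R)$ by summation by parts, and the boundary edges contribute $O(NR^{-1/2})$.

Lemma \ref{dens} applies to $\lambda\Phi$. The resulting lower bound for $p\,e^{-V}$ changes by at most a factor $e^{o(N)}$ when $\Phi$ is projected radially onto the sphere of radius $\sqrt t$. In polar coordinates, $Z^R_t$ is thus at least $t^{-1}e^{-o(N)}$ times the integral of this lower bound over $\Phi^0+\mathcal S$. Note that $\log t=o(N)$. Joining spanning trees of the $q$ cubes shows that $\log\cT(\Lambda)\ge N(h_d-o(1))$. Lemma \ref{pin} now gives
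\[
\log Z^R_t\ge-qR^d\int\big[|\nabla\psi|^2+\kappa\psi^4+\si_K\big(f(2\psi(\nabla\psi+\cdot))\big)\big]-N\ep_K-o(N).
\]
Divide by $T$, let $R\to\infty$ and then $K\to\infty$, and optimize over $\psi$. This proves
\begin{equation}\label{LB}
\liminf T^{-1}\log Z^R_t\ge-\chi(m).
\end{equation}

\subsection{The upper bound}
We call an event \emph{negligible} if its probability is $O(e^{-(2a+1)T})$. Such events can be ignored, because $V(f)^R_t\ge0$ and $\chi(m)\le2a$. Let $\zeta_\eta$ be the function that equals $0$ on $[0,\eta]$, equals $1$ on $[2\eta,\infty)$, and is linear in between. Throughout, $0<\delta<\min(a,1/2)$.

\subsubsection{Sites with small local time}
The first lemma says that these sites cost at least $2a$ per unit of mass.

\begin{lem}\label{dilute}
For every $\eta_0>0$ there is a finite set $\mathcal H\subset(0,\eta_0]$ such that, outside a negligible event, some $\eta\in\mathcal H$ satisfies
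\[
\sum_x(1-\zeta_\eta(u_x))\big(f(\xi_x)-2au_x\big)\ge-C\delta T.
\]
\end{lem}

\begin{proof}
Put $K=\lceil1/\delta\rceil$. Fix $\eta$, and let $\bar\eta=2K^d\eta$ and $\ep=\bar\eta/\delta$. Let $n_\eta$ be the number of sites with $u_x>\eta$. Consider one of the $K^d$ periodic tilings by translates $B$ of $\Lambda_K$. Let $E_B$ be the set of edges $(x,x+\mathbf e_i)$ with $x\in B$. Let $\Pi_B$ be the orthogonal projection of $\R^{E_B}$ onto the gradients of functions supported in $B^\circ$.

Write $j_e(s)$ for the net number of crossings of the oriented edge $e=(e^-,e^+)$ up to time $s$. Then $j_e(s)+\nabla_e\ell_s$ is a martingale, and so is
\[
y_B(s):=R^{-1}\Pi_B\big(j(s)+\nabla\ell_s\big).
\]
Its jumps have norm at most $1/R$, and each jump of $X$ affects only one $B$. The compensator of $|y_B|^2$ is
\[
\tau_B(s)=R^{-2}\sum_{e\in E_B}\Pi_B(e,e)\big(\ell_s(e^-)+\ell_s(e^+)\big).
\]
For every $g$ we have $\langle j(t),\nabla g\rangle=g(X_t)-g(0)$. Hence $\Pi_Bj(t)=0$, and so
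\begin{equation}\label{proj}
\sum_{x\in B}|\xi_x|^2\ge|y_B(t)|^2,
\end{equation}
for all but at most two cubes $B$.

Stop the pair $(y_B,\tau_B)$ as soon as $|y_B|^2\ge\ep$ or $\tau_B\ge\bar\eta$. Let $P_B$ be the value at the stopped pair of
\[
P(y,\tau)=|y|^2-\tau-\frac2\ep\Big(|y|^4+7(\bar\eta-\tau)|y|^2\Big).
\]
We have $|y+v|^4-|y|^4-4|y|^2\langle y,v\rangle\le7|y|^2|v|^2+5|v|^4$. The drift of the expression in parentheses is therefore at most $(7\bar\eta+5R^{-2})d\tau_B$. For large $R$, the drift of $P_B$ is at least $-16\delta\,d\tau_B$. Also $\sum_B\tau_B(t)\le2dT$. The jumps of $\sum_BP_B$ are bounded by $C\sqrt\ep/R$ and occur at rate at most $2d$. By Bernstein's inequality,
\begin{equation}\label{bern}
\sum_BP_B(t)\ge-C\delta T
\end{equation}
outside an event of probability $\exp(-c\delta^2T/\ep)$. This event is negligible if $\eta$ is small enough.

Call $B$ \emph{low} if $u_x\le\eta$ at all endpoints of the edges in $E_B$. At most $(d+1)n_\eta$ cubes are not low, and $P_B\le\ep$ for every cube. If $B$ is low, then $\tau_B(t)<\bar\eta$, and
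\[
P_B(t)\le\min(|y_B(t)|^2,\ep)-\tau_B(t).
\]
This is clear if the pair has not been stopped. Otherwise $P_B(t)\le-\ep\le-\tau_B(t)$.

For small $\ep$, assumption (A) gives $f(\xi)\ge(a-\delta)\min(|\xi|^2,\ep)$. With \eqref{proj} and \eqref{bern} we obtain
\[
\sum_x(1-\zeta_\eta(u_x))f(\xi_x)\ge(a-\delta)\Big[\sum_{B\text{ low}}\tau_B(t)-C\delta T-(d+1)\ep n_\eta-2\ep\Big].
\]
We average this over the $K^d$ tilings. Suppose that $u\le\eta$ within sup-distance $K$ of $x$. Since $\Pi_B$ has trace $(K-1)^d$, the average coefficient of $u_x$ in the sum of the $\tau_B(t)$ is $2(1-1/K)^d$. There are at most $(2K+1)^dn_\eta$ other sites, and each has $(1-\zeta_\eta(u_x))u_x\le2\eta$. The claimed inequality follows, up to an additional error $C_\delta\,\eta n_\eta$.

Take $\mathcal H=\{2^{-i}\eta_1:1\le i\le J\}$ with $\eta_1$ small. Since $\sum_{\eta\in\mathcal H}\eta n_\eta\le2T$, some $\eta\in\mathcal H$ has $\eta n_\eta\le2T/J$. It remains to choose $J$ large.
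\end{proof}

\subsubsection{Cubes with small mass}
The \emph{mass} of a set $A\subset\Z^d$ is $R^{-d}\sum_{x\in A}u_x$. Fix a periodic tiling by cubes of side $MR$, and call a cube \emph{light} if its mass is at most $\vartheta$.

\begin{lem}\label{light}
Given $M,\eta,\delta$, there is $\vartheta\in(0,1)$ such that, outside a negligible event, the sites with $u_x>\eta$ in light cubes have total mass at most $\delta m_R$.
\end{lem}

\begin{proof}
Put $t_0=\eta R^2/4$. Let $A_i$ be the set of sites with $\ell_{it_0}(x)\ge t_0$ that lie in cubes whose mass at time $it_0$ is at most $\vartheta$. It has at most $4\vartheta R^d/\eta$ sites in each cube. Let $Y_i$ be the fraction of the interval $[it_0,(i+1)t_0]$ that the walk spends in $A_i$. A site as in the statement collects at least half of its local time during intervals for which it belongs to $A_i$. It therefore suffices to show that $\sum_{i\le t/t_0}Y_i\le\delta t/(2t_0)$.

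The transition probabilities are at most $Cs^{-d/2}$, and the displacement in time $t_0$ is of order $R$. So the conditional mean of $Y_i$, given the past at time $it_0$, tends to zero with $\vartheta$, uniformly in the past and in large $R$. For any $\lambda$ we can thus choose $\vartheta$ such that the conditional mean of $e^{\lambda Y_i}$ is at most $2$. The probability of failure is then at most $2^{1+t/t_0}e^{-\lambda\delta t/(2t_0)}$, which is negligible for large $\lambda$.
\end{proof}

\subsubsection{The free field in a cube}
Let $M\ge3$ be an integer, $\mathcal C=(0,M)^d$ and $\Lambda=\Lambda_{MR}$. Fix $\eta$ and write $\zeta=\zeta_\eta$. For $\psi\in H^1(\mathcal C)$ put
\[
\cI(\psi):=\int_{\mathcal C}\Big[|\nabla\psi|^2+\zeta(\psi^2)\big(\kappa\psi^4+\si(\psi,\nabla\psi)\big)\Big].
\]
Define $\cI_n$ in the same way, with $\kappa\psi^4\wedge n$ and $\si^{(n)}$. Then $\cI_n\uparrow\cI$ by Proposition \ref{props}(e).

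For $\Phi\in\R^\Lambda$ let $\bar\Phi(y)=\Phi(\lfloor Ry\rfloor)/R$, and let $\mathcal D(\Phi)$ be the sum of the squared increments along the edges inside $\Lambda$. The measure
\[
\nu(d\Phi)=\pi^{-(|\Lambda|-1)/2}\,\cT(\Lambda)^{1/2}e^{-\mathcal D(\Phi)}d\Phi
\]
is the product of Lebesgue measure for $\Phi(0)$ and the law of the free field $\Phi-\Phi(0)$ with free boundary. The function $F_n(u,\xi)=\zeta(u)(\kappa u^2\wedge n+f_n(\xi))$ is bounded and Lipschitz. We put
\[
W_n(\Phi):=\sum_xF_n\big(\Phi(x)^2/R^2,\nabla(\Phi^2)(x)/R\big),
\]
where the sum runs over the $x\in\Lambda$ at which the gradient is defined.

\begin{lem}\label{cube}
Let $\Xi$ be upper semicontinuous and bounded above on the ball $\{\|\psi\|_2^2\le m_1\}$ of $L^2(\mathcal C)$. Suppose that $\Xi\le\cI$ at the points of this ball that lie in $H^1(\mathcal C)$. For every $\ep>0$ there is $n$ such that, for large $R$,
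\[
\int_{\|\bar\Phi\|_2^2\le m_1}\exp\big(-W_n(\Phi)+R^d\,\Xi(\bar\Phi)\big)\,d\nu\le e^{\ep R^d}.
\]
\end{lem}

\begin{proof}
On the domain of integration $|\Phi(0)|\le R^C$, and $2\mathcal D$ is a chi-squared variable with $|\Lambda|-1$ degrees of freedom. We may therefore restrict to $\mathcal D\le AR^d$ for a large $A$. By Rellich's theorem, as $R\to\infty$ the remaining functions $\bar\Phi$ lie in any given $L^2$-neighbourhood of the compact set $\{\|\psi\|_2^2\le m_1,\ \|\nabla\psi\|_2^2\le A\}$. Since $W_n$ increases with $n$, a finite cover reduces the lemma to the following claim. For all $\psi\in H^1(\mathcal C)$, $n$ and $\ep>0$ there is $r>0$ such that, for large $R$,
\begin{equation}\label{local}
\int_{\|\bar\Phi-\psi\|_2\le r,\ \mathcal D\le AR^d}e^{-W_n(\Phi)}d\nu\le e^{-R^d(\cI_n(\psi)-\ep)}.
\end{equation}

We choose $\rho$ small, then $\omega\ll\rho$, and then $r\ll\omega$. We write $\ep'$ for quantities that can be made arbitrarily small in this way. Consider the grids of coordinate hyperplanes of mesh $\rho R$, shifted by multiples of $\omega R(1,\dots,1)$. There are $\rho/\omega$ of them. For each grid write $\Phi=h+\varphi$, where $h$ minimizes $\mathcal D$ among the functions that agree with $\Phi$ on the grid. Under $\nu$, the restrictions $\varphi_Q$ of $\varphi$ to the complete cells $Q$ are independent fields with the law used in \eqref{sigma}, and they are independent of $h$. The variable $2\mathcal D(h)$ is chi-squared with $O(R^{d-1})$ degrees of freedom. Let $v_Q$ and $w_Q$ be the averages of $\psi$ and $\nabla\psi$ over $Q/R$. As $\rho\to0$, these step functions converge in $L^2$ to $\psi$ and $\nabla\psi$, uniformly in the shift.

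Let $\Phi$ lie in the domain of \eqref{local}. We claim that, for one of the grids,
\begin{equation}\label{harm}
\sum_Q\sum_{x\in Q}|\nabla h(x)-w_Q|^2\le\ep'R^d.
\end{equation}
Take a smooth $\tilde\psi$ with $\|\tilde\psi-\psi\|_{H^1}\le r$, and put $g=\Phi-R\tilde\psi(\cdot/R)$. Then $\mathcal D(g)=O(R^d)$ and $\|g\|^2\le Cr^2R^{d+2}$. For one of the grids, the edges within distance $\omega R$ of the grid carry at most a fraction $C\omega/\rho$ of $\mathcal D(g)$. Let $\alpha$ be a cutoff with slope at most $1/(\omega R)$, equal to one on this grid and to zero beyond distance $\omega R$. Then $\mathcal D(\alpha g)=O(\omega/\rho+r^2/\omega^2)R^d$. The function $R\tilde\psi(\cdot/R)+\alpha g$ agrees with $\Phi$ on the grid and satisfies the bound \eqref{harm}. Affine functions are harmonic, so $h$ minimizes the left side of \eqref{harm} among all such functions. This proves the claim.

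It follows from \eqref{harm} that $\mathcal D(h)\ge(\int_{\mathcal C}|\nabla\psi|^2-\ep')R^d$. Moreover, outside a fraction $\ep'$ of the sites, $\Phi/R$ is close to $v_Q$, $\nabla\Phi$ is close to $w_Q+\nabla\varphi_Q$, and these quantities are bounded. Since $F_n$ is bounded and Lipschitz,
\[
W_n(\Phi)\ge\sum_Q\sum_{x\in Q}G_Q(\nabla\varphi_Q(x))-\ep'R^d,\qquad G_Q(z):=F_n\big(v_Q^2,2v_Q(w_Q+z)\big).
\]
Sum over the grids, and use the independence and the chi-squared tail of $\mathcal D(h)$. The left side of \eqref{local} is at most the maximum over the grids of
\[
\exp\Big(-R^d\Big[\int_{\mathcal C}|\nabla\psi|^2+\rho^d\sum_Q\si(G_Q)-\ep'-o(1)\Big]\Big).
\]
By Jensen's inequality, $\si(G_Q)\ge\zeta(v_Q^2)(\kappa v_Q^4\wedge n+\si^{(n)}(v_Q,w_Q))$. Bounded convergence as $\rho\to0$ gives \eqref{local}.
\end{proof}

\subsubsection{From a cube to the whole space}
Let $\mathcal C'$ be the set of points of $\mathcal C$ within distance one of its boundary.

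\begin{lem}\label{var}
Fix $m_0\in(0,\infty]$, with $m_0<\infty$ if $\kappa=0$. There are $\eta_0>0$ and $\theta\in(0,1)$, and for each $\eta\le\eta_0$ a constant $C_\eta$, such that the following holds. For all $M$ and all $\psi\in H^1(\mathcal C)$ with $\|\psi\|_2^2\le m_0$,
\begin{equation}\label{Xi}
\cI(\psi)\ge\Xi(\psi):=\Gamma(\theta\|\psi\|_2^2)+2a\int_{\mathcal C}\zeta(\psi^2)\psi^2-C\delta\|\psi\|_2^2-C_\eta\int_{\mathcal C'}\psi^2.
\end{equation}
The constants $\eta_0,\theta,C_\eta$ may depend on $\delta$ and $m_0$, but not on $M$.
\end{lem}

\begin{proof}
By Proposition \ref{props}(a) we may assume $\psi\ge0$. We may also assume $\cI(\psi)\le2a\|\psi\|_2^2$, since otherwise \eqref{Xi} is trivial. By Proposition \ref{props}(b), choose $\eta_0\le1/2$ such that
\begin{equation}\label{small}
\kappa v^4+\si(v,w)-2av^2\le\delta(v^2+|w|^2)\qquad\text{for }v^2\le2\eta_0.
\end{equation}
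Next choose $A\ge1$, independent of $\psi$ and $M$, such that $\int_{\psi>A}\psi^2\le\delta\|\psi\|_2^2$. If $\kappa>0$, this is possible because $\kappa\int_{\psi>1}\psi^4\le2a\|\psi\|_2^2$. If $m_0<\infty$, it is possible because the Gagliardo--Nirenberg inequality on unit cubes gives $\int\psi^{2+4/d}\le Cm_0^{2/d}\|\psi\|_2^2$.

Let $\Theta(v)$ equal $0$ for $v\le\delta\sqrt\eta$, equal $v$ for $v\ge\sqrt\eta$, and be linear in between. Put
\[
\omega(y)=A\min\{1,\operatorname{dist}(y,\partial\mathcal C)\},\qquad\tilde\psi=\min\{\Theta(\psi),\omega\}\in H^1_0(\mathcal C).
\]
We compare the integrand of $\cE(\tilde\psi)$ with that of $\cI(\psi)-2a\int\zeta(\psi^2)\psi^2$.
\begin{itemize}
\item Where $\tilde\psi=\Theta(\psi)$, the first exceeds the second by at most $C\delta(\psi^2+|\nabla\psi|^2)$. This follows from \eqref{small}, because $\Theta'\le1+2\delta$ and $\zeta(\psi^2)=0$ wherever $\Theta(\psi)\ne\psi$.
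\item Where $\tilde\psi<\Theta(\psi)$ in $\mathcal C'$, the first is bounded by a constant depending on $A$, the second is at least $-2a\psi^2$, and $\psi>\delta\sqrt\eta$. So the excess is at most $C_\eta\psi^2$.
\item Where $\tilde\psi<\Theta(\psi)$ outside $\mathcal C'$, we have $\tilde\psi=A<\psi$. The excess is at most $C\psi^2$, by Proposition \ref{props}(a).
\end{itemize}
Therefore
\[
\cE(\tilde\psi)\le\cI(\psi)-2a\int\zeta(\psi^2)\psi^2+C\delta\|\psi\|_2^2+C_\eta\int_{\mathcal C'}\psi^2.
\]
By Proposition \ref{props}(c), if $\theta$ is close to one, depending on $A$ and $\delta$, then
\[
\cE(\sqrt\theta\,\tilde\psi)\le\cE(\tilde\psi)+\delta\int(\tilde\psi^2+|\nabla\tilde\psi|^2).
\]
The last term is absorbed in the previous errors. Finally, $\tilde\psi$ is bounded and has compact support. Mollification and Proposition \ref{props}(a) give $\cE(\sqrt\theta\,\tilde\psi)\ge\Gamma(\theta\|\psi\|_2^2)$.
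\end{proof}

\subsection{Proof of Theorem \ref{main}}
In view of \eqref{LB}, it remains to prove the upper bound.

\medskip\noindent\emph{(a) Choice of the parameters.}
Fix $\delta$. Take $\eta_0$ and $\theta$ from Lemma \ref{var} with $m_0=m+2$, and then $\mathcal H$ from Lemma \ref{dilute}. Choose $M$ such that $C_\eta/M\le\delta$ for all $\eta\in\mathcal H$. Consider the $M$ tilings by cubes of side $MR$ obtained by shifting along multiples of $R(1,\dots,1)$. Take $\vartheta$ from Lemma \ref{light}, valid for all of these tilings and all $\eta\in\mathcal H$.

If $m<\infty$, put $m_1=m+2$. For large $R$, no cube then has mass above $m_1-1$. If $m=\infty$, then $\kappa>0$, so $\zeta_\eta(u)(\kappa u^2-2au)\ge u-C$. In this case we choose $m_1=CM^d+1$, so that the sum of $\zeta_\eta(u_x)(\kappa u_x^2-2au_x)$ is nonnegative over every cube of mass above $m_1-1$.

Finally take $n$ from Lemma \ref{cube}, for the functional $\Xi$ in \eqref{Xi} and $\ep=\delta\vartheta$, valid for all $\eta\in\mathcal H$.

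\medskip\noindent\emph{(b) Reduction to the cubes that matter.}
For one of the $M$ tilings, the sites within distance $R$ of the faces of their cubes have total mass at most $3d\,m_R/M$. Let $D$ be the union of the cubes of this tiling whose mass lies in $(\vartheta,m_1-1]$. There are at most $k_0=\lceil m_R/\vartheta\rceil$ of them. By Lemmas \ref{dilute} and \ref{light}, outside a negligible event there is $\eta\in\mathcal H$ such that
\begin{equation}\label{reduce}
V(f)^R_t\ge2aT-C\delta T+Y,\qquad Y:=\sum_{x\in D}\zeta_\eta(u_x)\big(\kappa u_x^2+f(\xi_x)-2au_x\big).
\end{equation}

Outside a further negligible event, the walk makes at most $4dt$ jumps. List the cubes of $D$ in the order of their first visits. The sum of the successive distances is then at most $Ct$. So the number of possible choices of $\eta$, the tiling, $D$ and $b=X_t$ is at most
\[
C_\delta\,t^d\,(Ct/k_0)^{Ck_0}=e^{o(T)}.
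\]
We fix one such choice, and denote by $\mathcal A$ the event that it occurs.

\medskip\noindent\emph{(c) Passage to the free field.}
Let $\Lambda^1,\dots,\Lambda^k$ be the cubes of $D$. For a field $\Phi$, write $\Phi_i$ for its restriction to $\Lambda^i$, translated to $\Lambda_{MR}$. Define
\[
\Psi(\Phi^2):=\prod_{i\le k}1_{\{\|\bar\Phi_i\|_2^2\le m_1\}}\exp\big(-W_n(\Phi_i)+R^d\,\Xi(\bar\Phi_i)\big).
\]
This depends only on $\Phi^2$, and $\Psi\le e^{2am_1kR^d}$. We apply \eqref{iso} with $\mu=R^{-5/2}$.

We first bound the right side of \eqref{iso}. The precision matrix of $\varphi|_D$ is a Schur complement. It dominates the direct sum of the Laplacians of the cubes with free boundary, and it is dominated by $-\Delta_D+\mu$. Fischer's inequality gives $\det(-\Delta_D+\mu)\le\prod_i\det(-\Delta_{\Lambda^i}+\mu)$. By \eqref{det}, the law of $\varphi|_D$ is therefore at most $e^{o(kR^d)}\nu^{\otimes k}$. Lemma \ref{cube} yields
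\[
\E[\Psi(\varphi^2)]\le e^{\delta T+o(T)}.
\]
We have $\operatorname{Var}\varphi(x)\le C\mu^{-1/2}=CR^{5/4}$ in every dimension. H\"older's inequality with exponent $R$ gives
\begin{equation}\label{rhs}
\E\big[|\varphi(0)\varphi(b)|\Psi(\varphi^2)\big]\le R^C\,\|\Psi\|_\infty^{1/R}\,\E[\Psi(\varphi^2)]^{1-1/R}\le e^{\delta T+o(T)}.
\end{equation}

On the left side of \eqref{iso} we keep only $s\in[t,t+1]$, and we impose three independent events:
\begin{itemize}
\item the event $\mathcal A$;
\item the walk does not jump during $[t,t+1]$, which has probability $e^{-2d}$;
\item $|\varphi|\le R^{3/4}$ and $|\nabla\varphi|\le R^{1/8}$ on $D$, which has probability at least $2^{-k}$ by \v Sid\'ak's inequality.
\end{itemize}
On these events, $\Phi^2=\ell_s+\varphi^2$ satisfies
\[
\Phi(x)^2/R^2=u_x+o(1),\qquad\nabla(\Phi^2)(x)/R=\xi_x+o(1)
\]
uniformly on $D$. In particular, the indicators in $\Psi$ equal one, and $\sum_i\|\bar\Phi_i\|_2^2\le m_R(1+o(1))$.

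If $m<\infty$, then $\theta\sum_i\|\bar\Phi_i\|_2^2\le m$ for large $R$. Subadditivity of $\Gamma$ and \eqref{Gamma} give
\[
\sum_i\Gamma(\theta\|\bar\Phi_i\|_2^2)\ge m_R\big(\chi(m)-2a-o(1)\big).
\]
If $m=\infty$, the same bound follows from $\Gamma(x)\ge x(\chi(\infty)-2a)$. The terms of $\Xi$ that involve $\mathcal C'$ add up to at most $C\delta m_R$, by the choice of $M$ and of the tiling. The functions $F_n$ and $u\mapsto\zeta_\eta(u)u$ are Lipschitz, and $F_n(u,\xi)\le\zeta_\eta(u)(\kappa u^2+f(\xi))$. Hence
\[
\log\Psi(\ell_s+\varphi^2)\ge-Y+T\big(\chi(m)-2a-C\delta-o(1)\big).
\]
Since $\mu t=o(T)$ and $k=o(T)$, we conclude from \eqref{iso} and \eqref{rhs} that
\[
\E[e^{-Y};\mathcal A]\le\exp\big(-T(\chi(m)-2a-C\delta-o(1))\big).
\]
Combine this with \eqref{reduce}, and sum over the $e^{o(T)}$ choices in step (b). We obtain
\[
\limsup T^{-1}\log Z^R_t\le-\chi(m)+C\delta.
\]
Letting $\delta\to0$ proves Theorem \ref{main}.\qed

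\end{document}
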